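\documentclass[oneside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sphere rigidity for the distribution of interpoint distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the round sphere $\Sp^d$ can be recognised from the law of the distance between two independent uniform points. We prove that it can among all probability measures on $\R^{d+1}$, hence among closed hypersurfaces of any dimension, with no curvature assumption. This solves the sphere rigidity problem of M\'emoli and Needham for hypersurfaces. More generally, a compactly supported radial law is determined by its distance distribution when its Fourier transform has only real zeros, and this condition is necessary for densities bounded above and below on a ball. In higher codimension, rigidity fails in every even dimension: we construct a disjoint union of products of spheres with exactly the same distance distribution as $\Sp^{2n}$, and therefore the same Riesz energies and the same Brylinski beta function.
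\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $X$ and $X'$ be independent points drawn uniformly on a closed submanifold $M$ of $\R^D$. The law of $\|X-X'\|$ is invariant under rigid motions, and it can be estimated from an unlabelled list of distances without any knowledge of $M$. This makes it a standard descriptor in shape analysis \citep{OFCD02}. Its Mellin transform collects the Riesz energies of $M$. This transform is the beta function introduced by \citet{Bry99} for knots and studied by \citet{FV15} for surfaces.

In general the descriptor does not determine the shape. \citet{MC70} found non-congruent convex polygons with the same chord length distribution, and \citet{MN22} adapted their example to disprove the curve histogram conjecture of \citet{BO12}. One may still hope to recognise the most symmetric shape. This is the \emph{sphere rigidity problem} of \citet{MN22}: if $M$ has the distance distribution of the unit sphere $\Sp^d$, must it be a unit sphere?

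The known answers are partial. \citet{OH19} identifies the circle among closed curves in any codimension, and $\Sp^2$ among closed surfaces in $\R^3$. \citet{MN22} treat hypersurfaces of $\R^{d+1}$, but for $d>2$ they need a priori bounds on the principal curvatures. For surfaces, both proofs use the expansion of the distribution at small distances, whose second term vanishes only when $M$ is umbilic. For $d\geq 3$ the corresponding curvature integrand has no sign, and as far as we know the problem had remained open.

In the other direction, the link of the uniform cone of \citet{KP87} is a pair of $2$-spheres in $\R^4$ with the distance distribution of $\Sp^2$. \citet{Nim22} constructed further unions of $2$-spheres of this kind. They rest on Archimedes' theorem, which is special to dimension two, and we know of no earlier smooth example with $d>2$.

\subsection{Main results}

We first show that rigidity holds in $\R^{d+1}$ for every $d$, and that the competitor may be an arbitrary probability measure (Corollary \ref{cor:sphere}). The proof does not use curvature. The distance distribution determines the spherical averages of the squared modulus of the Fourier transform. When such an average vanishes, the transform vanishes on a whole sphere, and the Bessel zeros provide enough of these spheres to recover the measure. The argument applies to every compactly supported radial law whose Fourier transform has only real zeros (Theorem \ref{thm:rigid}). Theorem \ref{thm:converse} is a converse.

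We then show that the restriction on the codimension cannot be removed in any even dimension (Theorem \ref{thm:even}). Our construction extends the unions of $2$-spheres of \citet{KP87} and \citet{Nim22}. It starts from an identity that writes the law of a large sphere as a positive combination of shifted laws of products of small spheres. The main work is to realise this combination exactly by a submanifold, for which every component must carry its own volume measure and every pair of components contributes.

The examples are disconnected. We do not decide whether connected examples exist, or whether smooth examples exist in odd dimension $d\geq3$. We also do not address the version of the problem for geodesic distances.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} fixes the notation. The theorems are stated in Section \ref{sec:results}, and Sections \ref{sec:scale} and \ref{sec:config} reduce Theorem \ref{thm:even} to two propositions. Section \ref{sec:ex} gives explicit examples in dimensions two and four. The remaining proofs are in Appendix \ref{app}.

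\section{Distance distributions}\label{sec:prelim}

\subsection{Measures and submanifolds}

The \emph{distance distribution} $H_\mu$ of a finite measure $\mu$ on $\R^D$ is the image of $\mu\otimes\mu$ under $(x,y)\mapsto\|x-y\|$. A \emph{closed submanifold} $M$ of dimension $d$ is smooth, embedded, compact and without boundary, but not necessarily connected. We write $H_M$ for the distance distribution of its volume measure, and $B_M(s)=\int r^s\,dH_M(r)$ for its beta function. Each of $H_M$ and $B_M$ determines the other. With $\omega_d$ the volume of the unit ball of $\R^d$, we have
\begin{equation}\label{small}
H_M([0,r])\sim \omega_d\vol(M)\,r^d\qquad\text{as } r\to0 .
\end{equation}
Thus the normalised distribution determines the volume, and it does not matter whether one normalises or not.

Let $\widehat\mu(\xi)=\int e^{i\inner{\xi}{x}}d\mu(x)$, and let $\sigma$ be the uniform probability measure on $\Sp^{D-1}$. By Fubini's theorem,
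\begin{equation}\label{avg}
\int |\widehat\mu(\rho\theta)|^2\,d\sigma(\theta)=\int \widehat\sigma(\rho r e_1)\,dH_\mu(r),\qquad \rho\in\R .
\end{equation}
So $H_\mu$ determines the left-hand side. The converse holds when $\mu$ has compact support, because the Taylor coefficients at $\rho=0$ give all even moments of $H_\mu$. If $\nu$ is radial (invariant under $O(D)$) with compact support, its \emph{profile} is the even entire function $\rho\mapsto\widehat\nu(\rho e_1)$.

\subsection{Products of even-dimensional spheres}

For $m\geq1$, set $c_m=1\cdot3\cdots(2m-1)$ and $\varphi_m(z)=\E\, e^{zY_1}$, where $Y$ is uniform on $\Sp^{2m}$. Comparing power series gives
\begin{equation}\label{phi}
\varphi_m(z)=c_m\,(z^{-1}\partial_z)^m\cosh z,\qquad\text{in particular}\quad \varphi_1(z)=\frac{\sinh z}{z}.
\end{equation}
Fix $n\geq1$. A \emph{type} is a partition $\pi=(n_1,\dots,n_l)$ of $n$. We always write $l$ and $l'$ for the numbers of parts of $\pi$ and $\pi'$. The type $(1,\dots,1)$ is called \emph{flat} and the others \emph{curved}. Put
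\[
\Psi_\pi=\prod_{i}\varphi_{n_i},\qquad c_\pi=\prod_i c_{n_i},\qquad v_\pi=2^l/c_\pi .
\]
From now on, $2n$-dimensional volumes are divided by the volume of $n$ unit circles. With this convention $\prod_i\Sp^{2n_i}$ has volume $v_\pi$, and the $2n$-sphere of squared radius $k$ has volume $V=2k^n/c_n$. The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$ refer to positive constants depending only on $n$, unless an index says otherwise.

\section{Rigidity and its failure}

\subsection{Main results}\label{sec:results}

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\nu$ be a compactly supported radial probability measure on $\R^D$ whose profile has only real zeros. Every probability measure $\mu$ on $\R^D$ with $H_\mu=H_\nu$ is a translate of $\nu$.
\end{thm}

The profile of $\sigma$ is a multiple of $\rho^{-\alpha}J_\alpha(\rho)$ with $\alpha=D/2-1$. The zeros of $J_\alpha$ are real for $\alpha>-1$ \citep[Ch.~XV]{Wat44}. This gives the following.

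\begin{cor}[Spheres]\label{cor:sphere}
Let $d\geq1$. A probability measure on $\R^{d+1}$ with the distance distribution of the uniform law on $\Sp^d$ is a translate of that law. In particular, a closed hypersurface $M\subset\R^{d+1}$ with $H_M=H_{\Sp^d}$, or with $B_M=B_{\Sp^d}$, is a unit sphere.
\end{cor}

Two remarks. {\bf 1)} Taking $\alpha=D/2+a$ covers the densities proportional to $(1-\|x\|^2)_+^a$ for $a>-1$. Hence the uniform law on a ball is also determined among all probability measures on $\R^D$. {\bf 2)} For the sphere and $D\geq3$ another route is available. Since $H_\mu$ gives both the diameter and the Newtonian energy, one can appeal to the Brunn--Minkowski inequality for capacity and its equality case \citep{Bor83,CJL96}. We do not use these results.

\begin{thm}[Converse]\label{thm:converse}
Let $D\geq2$, and let $\nu$ be a radial probability measure whose density is bounded above and below by positive constants on a ball and vanishes outside it. If the profile of $\nu$ has a non-real zero, then some probability measure $\mu$ on $\R^D$ satisfies $H_\mu=H_\nu$ and is not congruent to $\nu$.
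\end{thm}

One additional ambient dimension is enough to destroy rigidity among measures.

\begin{prp}\label{prp:codim}
For every $d\geq2$, some probability measure whose support affinely spans $\R^{d+2}$ has the distance distribution of the uniform law on $\Sp^d$.
\end{prp}

This measure lives on the link of a Kowalski--Preiss cone, which is singular for $d\geq3$. The next result gives smooth examples.

\begin{thm}[Higher codimension]\label{thm:even}
For every $n\geq1$ there exist $D$ and a closed $2n$-dimensional submanifold $M\subset\R^D$, not a sphere, such that $H_M=H_{\Sp^{2n}}$ and $B_M=B_{\Sp^{2n}}$. It is a finite disjoint union of products of round spheres.
\end{thm}

\subsection{A change of scale}\label{sec:scale}

By scaling, we may compare $M$ with the sphere of squared radius $k$, for an integer $k$ of our choice. We look for $M$ inside the sphere $\{\|x\|^2=k\}$ of $\R^D$. There $\|x-y\|^2=2k-2\inner xy$, so the goal is
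\begin{equation}\label{goal}
\iint_{M\times M}e^{z\inner xy}\,dx\,dy=4\cT(z),\qquad\text{where}\quad \cT(z)=\tfrac14V^2\varphi_n(kz).
\end{equation}
Let $a_\pi$ be the number of set partitions of $\{1,\dots,n\}$ whose block sizes form $\pi$.

\begin{lem}\label{lem:faa}
For every integer $k\geq1$,
\begin{equation}\label{faa}
\varphi_n(kz)=\frac{c_n}{k^{2n-1}}\sum_\pi\frac{2^{l-1}(l-1)!\,a_\pi}{c_\pi}\,\Psi_\pi(z)\sum_{j=0}^{k-l}\binom{j+l-1}{l-1}\binom{k-j-1}{l-1}e^{(k-l-2j)z}.
\end{equation}
\end{lem}

Grouping opposite exponents, we obtain
\begin{equation}\label{budget}
\cT(z)=\sum_\pi\ \sum_{0\leq j\leq (k-l)/2}m_{\pi,j}\,v_\pi^2\,\Psi_\pi(z)\cosh((k-l-2j)z),
\end{equation}
where $m_{\pi,j}=\frac{(l-1)!\,a_\pi k}{c_nv_\pi}\binom{j+l-1}{l-1}\binom{k-j-1}{l-1}$, halved when $2j=k-l$. For large $k$ we have $m_{\pi,j}\asymp k^l(j+1)^{l-1}$. We always take $k$ to be a multiple of $10$ for which all the $m_{\pi,j}$ are even integers. Multiplying copies of \eqref{faa} gives a change of scale for each type.

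\begin{lem}\label{lem:refine}
Let $\beta>0$, $s\in\R$ and $Q>0$ be such that $\beta Q$ and $sQ$ are even integers. Then
\[
\Psi_\pi(\beta z)\cosh(sz)=\sum_{\pi':\,l'\geq l}\ \sum_{t\geq0,\ Qt\in l'+2\Z}\alpha_{\pi',t}\,\Psi_{\pi'}(z/Q)\cosh(tz),
\]
with rational coefficients $0\leq\alpha_{\pi',t}\leq C(\beta Q)^{-2(n-l')-1}$ that vanish unless $\big|t-|s|\big|\leq\beta l$. The part with $\pi'=\pi$ is
\begin{equation}\label{own}
(\beta Q)^{l-2n}\,\Psi_\pi(z/Q)\cosh(sz)\Big(\sum_{i=0}^{\beta Q-1}e^{(\beta Q-1-2i)z/Q}\Big)^l .
\end{equation}
\end{lem}

We call this the \emph{$Q$-expansion}. It has non-negative coefficients, and as $Q\to\infty$ nearly all of its mass falls on the flat type.

\subsection{Configurations}\label{sec:config}

\begin{dfn}
A \emph{label} $\lambda$ consists of a Euclidean space $E_\lambda$, a product $W_\lambda\subset E_\lambda$ of spheres centred at the origin, of dimensions $2n_i$ and radii $r_i$ with $\sum_i n_i=n$, and a point $e_\lambda\in W_\lambda$. The spaces $E_\lambda$ are orthogonal to each other and to an auxiliary space $F$.

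A \emph{configuration} is a finite family of \emph{pieces} $W_{\lambda(a)}+x_a$, where
\[
x_a\in F+\sum_{\lambda\neq\lambda(a)}\beta_{a\lambda}e_\lambda,\qquad \beta_{a\lambda}\geq0,\qquad \|x_a\|^2+\|e_{\lambda(a)}\|^2=k .
\]
If $\beta_{a\lambda}>0$, we say that $a$ \emph{sees} $\lambda$ with \emph{width} $\beta_{a\lambda}$. For any two pieces with different labels, we require that exactly one of them sees the label of the other.
\end{dfn}

All pieces lie on $\{\|x\|^2=k\}$. Let $v_a$ be the volume of the piece $a$, and let $s_{aa'}=\inner{x_a}{x_{a'}}$. For $w\in W_{\lambda(a)}$ and $w'\in W_{\lambda(a')}$,
\[
\inner{w+x_a}{w'+x_{a'}}=s_{aa'}+\inner{w}{w'}+\inner{w}{x_{a'}}+\inner{w'}{x_a}.
\]
Only one of the last three terms is not identically zero. For independent uniform $w,w'$, its Laplace transform is
\[
\Phi_{aa'}(z)=\prod_i\varphi_{n_i}(\beta r_i^2z).
\]
Here $(n_i,r_i)$ refer to the common label and $\beta=1$ if the labels agree. Otherwise they refer to the label that is seen, and $\beta$ is the width. Set
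\[
\cL(z)=\sum_{a,a'}v_av_{a'}\,\Phi_{aa'}(z)\cosh(s_{aa'}z),\qquad M=\bigcup_a\,(W_{\lambda(a)}\pm x_a).
\]
If the projections on $F$ of the vectors $\pm x_a$ are all distinct, then $M$ is a disconnected closed submanifold, and the left-hand side of \eqref{goal} equals $4\cL$. It therefore suffices to achieve $\cL=\cT$.

We do so in two stages. A configuration of small volume first accounts for all the curved terms. Given $\delta>0$ with $1/\delta\in\Z$, write
\[
K=k/\delta,\qquad J=\lfloor (K-n)/2\rfloor,\qquad t_j=(K-n-2j)\delta\quad(0\leq j\leq J).
\]

\begin{prp}\label{prp:curved}
Let $n\geq3$. For every $\ve>0$ there exist $k$ and a configuration $G$ with the following properties.
\begin{itemize}
\item[(i)] The total volume $v_G=\sum_a v_a$ is rational and at most $\ve k^n$.
\item[(ii)] We have $x_a=\zeta+\xi_a+f_a$, where $\xi_a\in\bigoplus_\lambda E_\lambda$, the $f_a\in F$ are linearly independent, and $\zeta\in F$ is orthogonal to all the $f_a$ with $\|\zeta\|^2=2k/5$.
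\item[(iii)] Whenever $1/\delta$ is a multiple of a suitable integer,
\[
\cT(z)-\cL_G(z)=(2\delta)^{2n}\varphi_1(\delta z)^n\sum_{j=0}^J A_j\cosh(t_jz),
\]
with even integers $A_j\asymp K^n(j+1)^{n-1}$. The implied constants depend only on $n$.
\end{itemize}
\end{prp}

The remainder is then supplied by many small parallel copies of $(\Sp^2)^n$.

\begin{prp}\label{prp:fill}
Let $n\geq3$. If $\ve$ is small enough depending on $n$, then an isometric copy of $G$ can be completed to a configuration with $\cL=\cT$, in which the projections on $F$ of the vectors $\pm x_a$ are all distinct.
\end{prp}

These two propositions prove Theorem \ref{thm:even} for $n\geq3$. The cases $n=1,2$ are treated next.

\section{Explicit examples}\label{sec:ex}

\subsection{An example of dimension two}

Let $M=\Sp^2\times\{\pm1\}\subset\R^4$, which is a link of the cone of \citet{KP87}. It lies on the sphere of squared radius $k=2$ and has volume $V=4$. For independent uniform points on $M$,
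\[
\E\, e^{z\inner{X}{X'}}=\varphi_1(z)\cosh z=\varphi_1(2z),
\]
so \eqref{goal} holds.

\subsection{An example of dimension four}

Fix a unit vector $e\in\R^3$. In $\R^5\times\R^3\times\R^3\times\R\times\R=\R^{13}$, let $M$ be the union of the six disjoint submanifolds
\[
\Sp^4\times\{se\}\times\{te\}\times\{t\}\times\{0\}\quad(s,t=\pm1),\qquad
\{0\}\times\Sp^2\times\Sp^2\times\{0\}\times\{\pm\sqrt2\}.
\]
They lie on the sphere of squared radius $k=4$. In units of $\vol(\Sp^4)$, the product $\Sp^2\times\Sp^2$ has volume $6$ and $V=16$. Summing over sphere--sphere, sphere--product and product--product pairs, the left-hand side of \eqref{goal} is
\begin{equation}\label{four}
16\,\varphi_2(z)\cosh z\cosh 2z+96\,\varphi_1(z)^2+144\,\varphi_1(z)^2\cosh2z .
\end{equation}
Lemma \ref{lem:faa} with $n=k=2$ reads $\varphi_2(2z)=\frac14\varphi_2(z)\cosh z+\frac34\varphi_1(z)^2$. Applying it twice,
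\[
\varphi_2(4z)=\tfrac1{16}\varphi_2(z)\cosh z\cosh2z+\varphi_1(z)^2\big(\tfrac3{16}\cosh 2z+\tfrac34\cosh^2z\big).
\]
Hence \eqref{four} equals $256\,\varphi_2(4z)$, which is \eqref{goal}.

\appendix
\section{Appendix}\label{app}

\subsection{Proofs of Section \ref{sec:results}}

We use two classical facts. First, an entire quotient of two entire functions of exponential type is of exponential type \citep[Lecture~2]{Lev96}. Second, an entire function $g$ of exponential type that is bounded on $\R$ and satisfies $\limsup_{y\to\pm\infty}|y|^{-1}\log|g(iy)|\leq0$ is bounded \citep[Thm.~6.2.4]{Boa54}, hence constant.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\phi$ be the profile of $\nu$, and let $R$ be the largest norm of a point in its support. The diameter of the support of a measure is the right endpoint of its distance distribution, so the support of $\mu$ has diameter $2R$. For $\theta\in\Sp^{D-1}$, let $m(\theta)$ be the midpoint of the smallest interval containing the values of $\inner\theta x$ on this support. The function $m$ is continuous. The entire functions
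\[
F_\theta(\rho)=\int e^{i\rho(\inner\theta x-m(\theta))}\,d\mu(x)
\]
satisfy $|F_\theta(\rho)|\leq e^{R|\operatorname{Im}\rho|}$. By \eqref{avg},
\begin{equation}\label{square}
\int|F_\theta(\rho)|^2d\sigma(\theta)=\phi(\rho)^2,\qquad\rho\in\R .
\end{equation}

Let $\rho_0$ be a zero of $\phi$, of multiplicity $p$. It is real by assumption. Let $j$ be the smallest order such that $F_\theta^{(j)}(\rho_0)\neq0$ for some $\theta$. By continuity in $\theta$, the left-hand side of \eqref{square} vanishes to order exactly $2j$ at $\rho_0$. Thus $j=p$, and every $F_\theta$ vanishes to order at least $p$ at $\rho_0$.

It follows that, for any continuous function $h$ on the sphere,
\[
g(\rho)=\frac1{\phi(\rho)}\int F_\theta(\rho)h(\theta)\,d\sigma(\theta)
\]
is entire, and hence of exponential type. By \eqref{square} and the Cauchy--Schwarz inequality, it is bounded on $\R$. Moreover $\phi(iy)=\int\cosh(yx_1)\,d\nu(x)=e^{R|y|+o(|y|)}$, so $|g(iy)|\leq e^{o(|y|)}$. Therefore $g$ is constant, equal to $g(0)=\int h\,d\sigma$.

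Since $h$ is arbitrary, $F_\theta=\phi$ for all $\theta$. Differentiating at $\rho=0$ gives $m(\theta)=\inner{\theta}{\bar x}$, where $\bar x$ is the mean of $\mu$. Hence $\widehat\mu(\xi)=e^{i\inner\xi{\bar x}}\widehat\nu(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\mathcal B$ be the closed ball that supports $\nu$, and let $\rho_0$ be a non-real zero of the profile $\phi$. Since $\phi>0$ on the imaginary axis, $\rho_0^2\notin\R$. The polynomial $q(s)=(1-s/\rho_0^2)(1-s/\bar\rho_0^2)$ is then real and positive on $\R$, and $\phi(\rho)/q(\rho^2)$ is entire. By the Paley--Wiener--Schwartz theorem, $\widehat\nu(\xi)/q(\|\xi\|^2)$ is the Fourier transform of a distribution supported in $\mathcal B$.

Let $P$ be a polynomial of degree at most $3$. Then $P(\xi)/q(\|\xi\|^2)$ is a smooth symbol of order $-1$. It is the Fourier transform of an integrable function, since its dyadic part at frequency $2^j$ comes from a function of $L^1$ norm $O(2^{-j})$. Consequently $P(\xi)\widehat\nu(\xi)/q(\|\xi\|^2)$ is the transform of a bounded function supported in $\mathcal B$.

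For small $\eta>0$, the quadratic $2q(s)-\eta s$ is positive on $\R$. It can therefore be written as $(\sqrt2-\kappa s)^2+\tau^2s$, with $\kappa,\tau>0$ bounded as $\eta\to0$. With $s=\|\xi\|^2$, put
\[
P_\eta(\xi)=q(s)-\eta s+\sqrt\eta\,\Big(i\sqrt D\,\xi_1(\sqrt2-\kappa s)+\sqrt{D(D+2)}\,\tau\,\xi_1\xi_2\Big).
\]
On the sphere $\{\|\xi\|^2=s\}$, the means of $\xi_1^2$, $\xi_1\xi_2$ and $\xi_1^2\xi_2^2$ are $s/D$, $0$ and $s^2/(D(D+2))$. So the mean of $|P_\eta|^2$ is
\[
(q(s)-\eta s)^2+\eta s\,(2q(s)-\eta s)=q(s)^2 .
\]
Define $\mu$ by $\widehat\mu=P_\eta\widehat\nu/q$. It is real, has mass one and is supported in $\mathcal B$. Its density differs from that of $\nu$ by a term of order $\sqrt\eta$, uniformly on $\mathcal B$. For small $\eta$ it is therefore a probability measure with support $\mathcal B$, and $H_\mu=H_\nu$ by \eqref{avg}. It is not radial, so it is not congruent to $\nu$.
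\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:codim}]
A uniform point of $\Sp^d$ can be written as $(RU,Y)\in\R^3\times\R^{d-2}$, with $U$ uniform on $\Sp^2$ and independent of $(R,Y)$. Replace $U$ by an independent uniform point of $2^{-1/2}(\Sp^2\times\{\pm1\})\subset\R^4$. By Section \ref{sec:ex}, this does not change the law of $\inner U{U'}$. The new random vector has norm one, and the law of the inner product $RR'\inner U{U'}+\inner Y{Y'}$ of two independent copies is unchanged. Its support affinely spans $\R^{d+2}$.
\end{proof}

\subsection{Proofs of Section \ref{sec:scale}}

\begin{proof}[Proof of Lemma \ref{lem:faa}]
We have $\cosh kz=T_k(\cosh z)$, where $T_k$ is the Chebyshev polynomial. Apply the derivation $z^{-1}\partial_z$ to both sides $n$ times. By \eqref{phi} and Fa\`a di Bruno's formula,
\[
\frac{k^{2n}}{c_n}\varphi_n(kz)=\sum_\pi a_\pi\,T_k^{(l)}(\cosh z)\,\frac{\Psi_\pi(z)}{c_\pi}.
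\]
For $l\leq k$, the derivative $T_k^{(l)}$ is $2^{l-1}(l-1)!\,k$ times the Gegenbauer polynomial of parameter $l$ and degree $k-l$. The value of that polynomial at $\cosh z$ is the coefficient of $y^{k-l}$ in $(1-ye^{z})^{-l}(1-ye^{-z})^{-l}$, which is the inner sum in \eqref{faa}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
Apply \eqref{faa} to each factor $\varphi_{n_i}(\beta z)$, with $(n_i,\beta Q,z/Q)$ in place of $(n,k,z)$. For a partition of $n_i$ with $l_i$ parts, the coefficients of the exponentials are at most $C(\beta Q)^{-2(n_i-l_i)-1}$, and their sum is at most $C(\beta Q)^{-2(n_i-l_i)}$. When the factors are multiplied, these sequences are convolved. Using the first bound for one factor and the second for the others gives $C(\beta Q)^{-2(n-l')-1}$, where $l'=\sum_il_i\geq l$.

The exponents are of the form $(\beta Ql-l'-2j)z/Q$. They are at most $\beta l|z|$ in absolute value, and opposite exponents have equal coefficients. Multiplying by $\cosh(sz)$ gives the expansion. Finally, $\pi'=\pi$ occurs only when every $l_i$ equals $1$, which gives \eqref{own}.
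\end{proof}

\subsection{Proof of Proposition \ref{prp:curved}}

The parameters are chosen in the following order: integers $p,q$ depending on $n$; then integers $p'$ and $C_0$; then $k$; then $Q$; and finally $\delta$. Steps 1 to 3 prescribe the labels, the widths and some of the numbers $s_{aa'}$. Step 4 constructs the vectors. We use Gauss's theorem on triangular numbers in the following form: every even integer $m\geq0$ is a sum of three numbers $y(y-1)$ with integers $y\geq1$.

\medskip\noindent{\bf Step 1: the curved pieces.}
For each curved type $\pi$, take $m_{\pi,0}\asymp k^l$ pieces of that type, with all radii equal to $1$. Their total volume is $O(k^{n-1})$. We divide them as follows.
\begin{itemize}
\item For each $1\leq j<n$, write $m_{\pi,j}=\sum_{i=1}^3y_i(y_i-1)$ and form three \emph{cliques} of sizes $y_i=O(k^{l/2})$. Each clique has its own label.
\item One further piece, the \emph{anchor} $P_\pi$, has its own label.
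\item The remaining \emph{ordinary} pieces are distributed among $q$ labels.
\end{itemize}
Let $\Lambda$ be the set of all these labels. Its size depends only on $n$ and $q$.

Put $L=k/10$ and give each piece a \emph{position} $i(a)\in\{1,\dots,L\}$. Cliques and anchors have position $1$. The ordinary pieces of each type are spread as evenly as possible, so that there are $O(k^{l-1})$ of them at each position. For every integer $\Delta$ and every curved type $\pi$, the pairs of distinct pieces with $|i(a)-i(a')|=\Delta$ satisfy the following bounds.
\begin{itemize}
\item[(a)] At most $O(k^{2l-1})$ pairs consist of a piece of type $\pi$ and a piece with at most $l$ parts.
\item[(b)] At most $O(k^{2l-1}/q)$ pairs consist of two ordinary pieces of type $\pi$ with the same label.
\item[(c)] At most $O(k^{l-1}+k^{l/2})=o(k^{2l-1})$ pairs consist of an anchor and a piece of type $\pi$.
\end{itemize}
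Bounds (a) and (c) follow by counting. For (b), choose the $q$ labels of the ordinary pieces independently and uniformly. The expected number of pairs is $O(k^{2l-1}/q)$, and changing one of the $O(k^l)$ labels changes it by $O(k^{l-1})$. By the bounded differences inequality \citep{McD89}, it exceeds its mean by $k^{2l-1}/q$ with probability at most $\exp(-ck^l/q^2)$. For large $k$, a union bound gives a choice for which (b) holds for all $\Delta$ and $\pi$.

Order $\Lambda$ by placing the anchors first and the other labels by non-decreasing number of parts. Each piece sees all later labels, with width $1/p'$ if it is an anchor and with width $p$ otherwise. We take $p'^2\geq2n|\Lambda|$ and $C_0=|\Lambda|(np^2|\Lambda|+1)$. We prescribe $s_{aa}=k-l$, and $s_{aa'}=k-l-2j$ for distinct members of a clique attached to $(\pi,j)$. For every other pair we prescribe
\begin{equation}\label{sim}
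s_{aa'}=2k/5+L-2|i(a)-i(a')|+C_0\mathbf 1_{\{\lambda(a)=\lambda(a')\}} .
\end{equation}
Let $\cL_1$ be the resulting sum over all pairs of these pieces.

\medskip\noindent{\bf Step 2: comparison with the target.}
The diagonal pairs and the pairs inside cliques reproduce exactly the terms of \eqref{budget} with $\pi$ curved and $j<n$. Let $Q$ be a multiple of $2p'$. We compare the $Q$-expansion of the other terms of \eqref{budget} with that of the pairs \eqref{sim}. Coefficients of type $\pi'$ are measured in units of $Q^{-2(n-l')-1}$.

For large $k$, the pairs \eqref{sim} contribute only at points $t\in[k/4,3k/5]$. By Lemma \ref{lem:refine} and (a)--(c), their contribution to the coefficient of $\Psi_{\pi'}(z/Q)\cosh(tz)$ is at most
\begin{equation}\label{used}
\sum_{l\leq\min(l',\,n-1)}k^{2l-1}\big(Cp^{-2(n-l')}+C/q+o(1)\big),
\end{equation}
where $o(1)\to0$ as $k\to\infty$, uniformly in $Q$. Indeed, for pairs of width $p$ only $O(p)$ values of $\Delta$ are relevant, and each pair contributes $O(p^{-2(n-l')-1})$. For pairs with the same label, and for pairs containing an anchor, only $O(1)$ values are relevant.

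On the same range of $t$, the coefficient coming from \eqref{budget} is at least $ck^{2l'-1}$. To see this, keep only the terms of type $\pi'$ and use \eqref{own}. The relevant numbers $m_{\pi',j}$ are at least $ck^{2l'-1}$. Moreover, the coefficients of $(1+y+\dots+y^{Q-1})^{l'}$ in any residue class modulo $Q$ sum to $Q^{l'-1}$.

In \eqref{used}, the term $l=l'$ occurs only when $l'<n$, and it is then at most $k^{2l'-1}(Cp^{-2}+C/q+o(1))$. The other terms are $o(k^{2l'-1})$. Choosing $p,q$ and then $k$ large, we make \eqref{used} at most half of the lower bound. Therefore
\begin{equation}\label{left}
\cT(z)-\cL_1(z)=\cR_1(z)+\sum_{\pi\text{ curved}}\ \sum_{0\leq t\leq k-2n}\mu_{\pi,t}\,\Psi_\pi(z/Q)\cosh(tz),
\end{equation}
with $O_k(Q)$ rational coefficients $0\leq\mu_{\pi,t}\leq C_kQ^{-3}$. The restriction $t\leq k-2n$ holds because only terms with $j\geq n$ remain for curved types. The function $\cR_1$ is a rational combination of flat terms. Each of its coefficients is at least half the corresponding one in the $Q$-expansion of $\cT_{\rm flat}$, the flat part of \eqref{budget}.

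\medskip\noindent{\bf Step 3: the observers.}
For each $(\pi,t)$ with $\mu_{\pi,t}>0$, add a piece $o$, called an \emph{observer}, with its own label. It is a product of $n$ two-dimensional spheres. The first $n-1$ have squared radius $1/(8n)$. The last has the rational squared radius for which $2v_\pi v_o=\mu_{\pi,t}$. The observers have total volume $O_k(Q^{-2})$, and $\|e_o\|^2\leq1/4$ for large $Q$.

Order the observers arbitrarily. The observer $o$ sees the label of $P_\pi$ with width $1/Q$. Its own label is seen with width $1/Q$ by the earlier observers and by every piece of Step 1 except $P_\pi$. We prescribe $s_{oP_\pi}=t$. The pairs $(o,P_\pi)$ and $(P_\pi,o)$ then reproduce exactly the last sum in \eqref{left}. Every other pair containing an observer gives a flat term. Property (i) holds for $k$ and then $Q$ large.

\medskip\noindent{\bf Step 4: the vectors.}
The widths determine $\xi_a=\sum_\lambda\beta_{a\lambda}e_\lambda$. Observers contribute $O_k(1/Q)$ to each $\|\xi_a\|^2$. So for large $Q$ we have $\|\xi_a\|^2\leq1$ for anchors and $\|\xi_o\|^2\leq1/4$ for observers. On the pieces of Step 1, $\xi_a$ depends only on the label, and the sum of $\|\xi_a\|^2$ over the labels of $\Lambda$ is at most $C_0$.

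On these pieces, the matrix $\big(s_{aa'}-2k/5-\inner{\xi_a}{\xi_{a'}}\big)$ is the sum of four matrices.
\begin{itemize}
\item The first is $\big(L-2|i(a)-i(a')|\big)$. It is the Gram matrix of the vectors of $\{\pm1\}^L$ whose first $i(a)$ coordinates, and no others, are negative.
\item The second is $\big(C_0\mathbf 1_{\{\lambda(a)=\lambda(a')\}}-\inner{\xi_a}{\xi_{a'}}\big)$, which is positive semidefinite by the bound above.
\item The third has a non-negative constant block on each clique and vanishes elsewhere.
\item The fourth is diagonal with entries at least $2$.
\end{itemize}
The sum is positive definite, so it is the Gram matrix of linearly independent vectors $f_a\in F$.

For an observer $o$ attached to $(\pi,t)$, write $P=P_\pi$ and let $u_o\in F$ be a new unit vector orthogonal to everything else. Put
\[
f_o=\alpha f_P+\tau u_o,\qquad \alpha=\frac{t-2k/5-\inner{\xi_o}{\xi_P}}{\|f_P\|^2},\qquad \tau^2=\frac{3k}5-\|e_o\|^2-\|\xi_o\|^2-\alpha^2\|f_P\|^2 .
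\]
We have $3k/5-n\leq\|f_P\|^2\leq3k/5-1$ and $0\leq t\leq k-2n$. Hence $|\alpha|\leq1$ and $\tau^2\geq1/2$.

Adding a new orthogonal vector $\zeta$ with $\|\zeta\|^2=2k/5$ gives a configuration $G$ that satisfies (ii) and has all the prescribed values $s_{aa'}$. All its inner products $s_{aa'}$ are rational. Because of the coordinate $u_o$, an observer is at squared distance at least $1/2$ from every other piece $W_{\lambda(a)}\pm x_a$.

\medskip\noindent{\bf Step 5: the remainder.}
Let $\cR=\cT-\cL_G$. It equals $\cR_1$ minus the flat terms involving observers. So it is a finite rational combination of functions $\cosh(sz)\prod_{i=1}^n\varphi_1(\beta_iz)$, with rational $\beta_i>0$ and $s$ satisfying $|s|+\sum_i\beta_i\leq k$. Choose $\delta$ so that $k$ and all these numbers lie in $2\delta\Z$. The identity
\begin{equation}\label{box}
\varphi_1(\beta z)=\frac\delta\beta\,\varphi_1(\delta z)\sum_{i=0}^{\beta/\delta-1}e^{(\beta-\delta-2i\delta)z}
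\end{equation}
gives an expansion of the form (iii). Each $A_j$ is $\delta^{-n}$ times an integer combination of finitely many rationals that do not depend on $\delta$. It is therefore an even integer when $1/\delta$ is divisible enough.

For the lower bound, the flat type has $m_{\pi,i}\geq ck^n\binom{i+n-1}{n-1}$ throughout the range of \eqref{budget}. The same bound holds, for $i\leq k/2$, for the coefficients before opposite exponents are grouped. We also have
\[
\sum_{i\geq0}\binom{i+n-1}{n-1}y^{i/\delta}\,\Big(\frac{1-y^{1/\delta}}{1-y}\Big)^n=(1-y)^{-n}.
\]
By \eqref{box}, $\cT_{\rm flat}$ thus contributes at least $cK^n(j+1)^{n-1}$ to the coefficient of index $j$. By Step 2, $\cR_1$ contributes at least half as much. From this we must subtract two kinds of terms.
\begin{itemize}
\item The diagonal term of an observer $o$ contributes at most $v_o(2\delta)^{-n}\binom{j+n-1}{n-1}$. In total this is $O_k(Q^{-2})K^n(j+1)^{n-1}$.
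\item The other flat terms involving observers have total mass $O_k(Q^{-2})$, and each has a factor with $\beta_i=1/(8nQ)$. By \eqref{box}, together they contribute $O_k(Q^{-1})\delta^{1-2n}$ to each coefficient. By the last sentence of Step 4, they contribute only when $2j\delta\geq1/4$. For such $j$ the bound is $O_k(Q^{-1})K^n(j+1)^{n-1}$.
\end{itemize}
For $Q$ large, independently of $\delta$, we get $A_j\geq cK^n(j+1)^{n-1}$.

For the upper bound, $4\cR$ is now the Laplace transform of a positive measure. This measure is dominated by the image under $(x,y)\mapsto\inner xy$ of the product volume measure of the sphere of squared radius $k$. In the variable $u=2k-2\inner xy$, the latter has density at most $Ck^nu^{n-1}$. The term of index $j$ puts mass at least $2(2\delta)^{2n}A_j$ on the interval $4j\delta\leq u\leq4(j+n)\delta$. Hence $A_j\leq CK^n(j+1)^{n-1}$. \qed

\subsection{Proof of Proposition \ref{prp:fill}}

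Take $\delta$ small, as in Proposition \ref{prp:curved}, and such that $\gamma=v_G/(2\delta)^n$ is an integer. Then $\gamma\leq\ve K^n$. We add $N=A_0$ pieces with one new label $0$, for which $W_0$ is a product of $n$ two-dimensional spheres of squared radius $\delta$. Each new piece has volume $(2\delta)^n$.

Compare the masses near $u=0$ in (iii). Only the term $j=0$ reaches this region, and \eqref{small} gives $V-2v_G=2N(2\delta)^n$. Evaluating (iii) at $z=0$ then gives
\begin{equation}\label{mass}
\sum_{j=1}^JA_j=N(N-1)+2\gamma N .
\end{equation}

\medskip\noindent{\bf Step 1: nested partitions.}
For $0\leq i\leq J$, put $\iota(i)=J-\lfloor(J-i)/3\rfloor$. We have $\iota(i)\geq2J/3$, and $\iota(i)=j<J$ implies $i<j$. Set $N_{-1}=0$ and $N_0=1$. For $1\leq j<J$, define recursively
\[
D_j=2\gamma\sum_{i:\,\iota(i)=j}(N_i-N_{i-1}),\qquad S_j=\sum_{i=1}^j(A_i-D_i),\qquad N_j=\max\{y\in\Z:\ y(y-1)\leq S_j\}.
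\]
We claim that $0\leq D_j\leq A_j/2$ for all these $j$. Suppose this holds below $j$. For $1\leq i<j$ we then have $N_i\asymp(Ki)^{n/2}$, and
\begin{equation}\label{incr}
0\leq N_i-N_{i-1}\leq C\,\frac{A_i+N_{i-1}}{N_i}\leq CK^{n-1}.
\end{equation}
Hence $0\leq D_j\leq C\ve K^{2n-1}$. Also $D_j=0$ unless $j\geq2J/3$, in which case $A_j\geq cK^{2n-1}$. The claim follows for $\ve$ small enough, depending only on $n$.

The number $S_j-N_j(N_j-1)$ is even and lies in $[0,2N_j)$. Write it as $\sum_{i=1}^3y_i(y_i-1)$, and let $N_j'=N_j+y_1+y_2+y_3$. Then $N_j'\leq N_j+C\sqrt{N_j}$, and so
\begin{equation}\label{slack}
N_j'(N_j'-1)\leq S_j+CN_j^{3/2}.
\end{equation}
As $K\to\infty$, we have $N_j^{3/2}/A_{j+1}\leq Cj^{1-n/4}K^{-n/4}\to0$ uniformly in $j<J$. This is where $n\geq3$ is used. It follows that $N_j'\leq N_{j+1}$ for $j<J-1$.

To treat the last level, set $g(y)=y(y-1)+2\gamma(y-N_{J-3})-S_{J-1}$, which is increasing for $y\geq1$. Since $\sum_{j<J}D_j=2\gamma N_{J-3}$, equation \eqref{mass} says that
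\begin{equation}\label{last}
g(N)=A_J .
\end{equation}
By \eqref{incr} and \eqref{slack}, $g(N'_{J-1})\leq CK^{3n/2}+C\ve K^{2n-1}$. This is less than $A_J$ for $\ve$ and $\delta$ small. Thus $N'_{J-1}<N$, and we set $N_J=N$.

We can now define partitions $\cP_0,\dots,\cP_J$ of $\{1,\dots,N\}$. The partition $\cP_0$ consists of singletons, and $\cP_J$ has a single block. For $1\leq j<J$, the partition $\cP_j$ consists of the block $\{1,\dots,N_j\}$, three blocks of sizes $y_1,y_2,y_3$ inside $(N_j,N_j']$, and singletons. Each partition refines the next. For $1\leq j<J$, exactly $S_j$ ordered pairs of distinct points lie in a common block of $\cP_j$.

\medskip\noindent{\bf Step 2: the vectors.}
Enlarge $F$ by new orthonormal vectors $u_*$, $u_{**}$ and $u_{j,B}$, for $0\leq j<J$ and $B\in\cP_j$. Let $\cP_j(a)$ be the block containing $a$. The centre of the new piece $a\in\{1,\dots,N\}$ is
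\[
x_a=\sqrt{t_J}\,u_*+\sqrt{2\delta}\sum_{j=0}^{J-1}u_{j,\cP_j(a)} .
\]
Then $\|x_a\|^2=t_0=k-n\delta$, as required. If $a\neq a'$ first share a block in $\cP_j$, then $s_{aa'}=t_j$.

In every piece of $G$, replace the common vector $\zeta$ by
\[
\zeta'=e_0+\sqrt{t_J}\,u_*+\sqrt{2\delta}\sum_{\substack{0\leq j<J\\ 3\mid J-j}}u_{j,\{1,\dots,N_j\}}+\tau u_{**}.
\]
The first three terms have total squared norm at most $k/3+(n+1)\delta$, so we can choose $\tau$ with $\|\zeta'\|^2=2k/5$. By (ii), this replacement moves $G$ isometrically and leaves $\cL_G$ unchanged. Every piece of $G$ now sees the label $0$ with width $1$. If $N_{i-1}<a\leq N_i$, then the inner product of $x_a$ with any centre of $G$ is
\[
t_J+2\delta\lfloor(J-i)/3\rfloor=t_{\iota(i)} .
\]
The projections on $F$ of all the vectors $\pm x_a$ are distinct. For the pieces of $G$ this follows from the linear independence of the $f_a$, and for the new pieces from the coordinates $u_{0,\{a\}}$.

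\medskip\noindent{\bf Step 3: counting.}
Every pair containing a new piece has $\Phi_{aa'}(z)=\varphi_1(\delta z)^n$. We compute the coefficient of $(2\delta)^{2n}\varphi_1(\delta z)^n\cosh(t_jz)$ in $\cL-\cL_G$.
\begin{itemize}
\item For $j=0$, it comes from the diagonal pairs and equals $N=A_0$.
\item For $1\leq j<J$, pairs of new pieces give $A_j-D_j$ and mixed pairs give $D_j$.
\item For $j=J$, it equals $N(N-1)-S_{J-1}+2\gamma(N-N_{J-3})$, which is $A_J$ by \eqref{last}.
\end{itemize}
By (iii), $\cL=\cT$. This proves Proposition \ref{prp:fill}, and with it Theorem \ref{thm:even}. \qed

\end{document}
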